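\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal Bounds on the Unmeasured $\phi$ Yield at RHIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive bounds on the part of a heavy hadron's transverse mass spectrum that lies outside the acceptance. They hold for boost-invariant blast-wave emission with any distribution of flow velocities and any distribution of temperatures above a floor $T_0$. Given the yields in two measured intervals, the low-$p_t$ yield is at most that of a source at rest. Under an explicit condition met by the data used here, it is at least that of a single expanding shell. Neither bound can be improved. For the $\phi$ in the 11\% most central $Au+Au$ collisions at $\sqrt{s_{NN}}=130$~GeV, with $T_0=100$~MeV, the published STAR spectrum places the yield below the acceptance between $0.74\pm0.17$ and $2.0\pm0.4$, and gives $dN/dy\ge5.1\pm0.4$(stat). No fit function is used.
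\end{abstract}

\section{Introduction}

The $\phi$ meson probes strangeness production in relativistic heavy ion collisions, and its yield enters most comparisons with thermal and transport models. The first measurement at RHIC~\cite{yamamoto,star130} gave $dN/dy=5.73\pm0.37$(stat) and a slope parameter of $379\pm51$(stat)~MeV in central $Au+Au$ collisions at 130~GeV. About 30\% of this yield was not observed. It was supplied by an exponential in the transverse mass $m_t$. The same report cautioned that flow makes the slope depend on the fit range.

Later measurements have wider coverage, but they still extrapolate with a chosen function~\cite{star200,alicephi}. The uncertainty is estimated by trying a few others~\cite{phenix,alicepikp,bes}, and this remains the practice in 2026~\cite{atlas,grefa}. Nothing guarantees that the true yield lies within the resulting spread. The closest work to ours is that of Guillen and Ollitrault~\cite{go}, who generalized the blast wave~\cite{ssh} to an arbitrary distribution of flow velocities at one temperature and fitted a discretized version of it to data. A recent study of the $\phi$ considers mixtures of two temperatures~\cite{ns}. We know of no earlier bound on the extrapolated yield that holds for all such mixtures.

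We prove such bounds and show that they are optimal. The method is that of Chebyshev systems in moment problems~\cite{ks}, and the local inequality behind it is analogous to the Li--Yau estimate for the heat equation~\cite{ly}. The new step is a convexity property of the relativistic blast-wave kernel. We then apply the bounds to the STAR spectra at 130 and 200~GeV. No new data are presented: the improvement is in the extrapolation.

\section{Analysis}

Write $p=p_t$ and $M=m_t=(m^2+p^2)^{1/2}$. A boost-invariant source of temperature $T$ and transverse velocity $v$, freezing out at fixed proper time, has the azimuthally averaged spectrum~\cite{ssh}
\begin{equation}
k(p)=M K_1(aM)\,I_0(bp),\qquad a=\gamma/T,\quad b=\gamma v/T,\quad \gamma=(1-v^2)^{-1/2}.
\end{equation}
Our only physical assumption is that the invariant spectrum is a finite, nonzero superposition
\begin{equation}
S(p)=\int k(p)\,d\nu(T,v),\qquad \nu\ge0,\quad T\ge T_0 . \label{class}
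\end{equation}
This includes every flow profile, anisotropic flow, event-by-event fluctuations, and emission at several times and temperatures.

A source with $T=T_0$ will be called a \emph{shell}. We denote it by $k_b$ and its Lorentz factor by $\gamma_b$, so that $k_0$ is the shell at rest. For a bounded interval $W$ of $p$, let $N(W)=2\pi\int_W S\,p\,dp$, and let $n(W;b)$ be the same integral of $k_b$. Put $z=m/T_0$.

\medskip\noindent\textbf{Theorem.} \emph{Let $z\ge10$, let $S$ have the form (\ref{class}), and let $W_0,W_1,W_2,W_3$ be non-overlapping intervals in increasing order.}

\emph{(a) The ratio $S/k_0$ is nondecreasing in $p$. Hence}
\begin{equation}
N(W_0)\le N(W_1)\,n(W_0;0)/n(W_1;0). \label{upper}
\end{equation}

\emph{(b) There is exactly one pair $c>0$, $b\ge0$ for which $c\,k_b$ has the yields $N(W_1)$ and $N(W_2)$. Suppose that}
\begin{equation}
\frac{m^2b}{p}\,\frac{I_1(bp)}{I_0(bp)}\ \ge\ 2+\frac54\,\frac{\gamma_b^2m^2}{M^2}\qquad(0<p\le p_{\max}), \label{cond}
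\end{equation}
\emph{where $p_{\max}\ge\sup W_2$. Then}
\begin{equation}
S(p)\ge c\,k_b(p)\quad\text{for all $p\le p_{\max}$ below $W_1$ or above $W_2$.} \label{lower}
\end{equation}

\emph{(c) Given $N(W_1)$ and $N(W_2)$, neither (\ref{upper}) nor (\ref{lower}) can be improved. If $b>0$, then $N(W_3)$ has no finite upper bound.}

\emph{If all sources have $T=T_0$, the same holds for $z\ge6$ and $p_{\max}=\infty$, without condition (\ref{cond}).}

\medskip
The proof needs two sets of Bessel function estimates. They use comparison arguments for Riccati equations, as in Ref.~\cite{segura}; related Tur\'an-type bounds are surveyed in Ref.~\cite{baricz}.

\medskip\noindent\textbf{Lemma 1.} \emph{For $x>0$ let $r=I_1(x)/I_0(x)$, $P=1-r^2$, $U=1/P$, $\eta=xU'/U$ and $H=2-2UU'/x$. Then}
\begin{gather}
U\le1+x,\qquad \eta\ge1-\frac{4}{(2+xr)^2},\qquad H\le\frac{16P^2}{(2+P+P^2)^2}, \label{I1}\\
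0<U'\le\tfrac65,\qquad -1\le U(U'-1)\le\tfrac43 . \label{I2}
\end{gather}

\noindent\emph{Proof.} The function $r$ increases from 0 to 1, with $r'=P-r/x>0$. Therefore
\begin{equation}
(xr)'=xP,\qquad \eta=2(1+xr-U)>0,\qquad \eta'=xPH, \label{eta}
\end{equation}
and in particular $U\le1+x$. Put $w=r^2$ and $\lambda=\eta/w=2x/r-2U$. Then
\begin{equation}
U'=\frac{r\lambda}{1+\lambda P/2},\qquad \frac{UU'}{x}=\frac{\lambda}{(1+\lambda P/2)^2}, \label{Ul}
\end{equation}
and
\[
w\frac{d\lambda}{dw}=f(\lambda):=\frac{2(1-w\lambda)}{P^2\lambda}-\frac\lambda2,\qquad \lambda|_{w=0}=2 .
\]
Since $f$ decreases with $\lambda$, any $\ell(w)>0$ with $\ell(0)\ge2$ and $w\ell'\ge f(\ell)$ lies above $\lambda$. Otherwise $\lambda-\ell$ would decrease on an interval where it starts from zero and is positive. With both inequalities reversed, $\ell$ lies below $\lambda$. We use three choices:
\begin{align*}
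\ell&=2: & w\ell'-f(\ell)&=w^2/P^2\ge0,\\
\ell&=1+\tfrac73P: & w\ell'-f(\ell)&=\frac16+\frac{(7P-4)^2(1+P)}{2P(3+7P)}>0,\\
\ell&=1+P: & w\ell'-f(\ell)&=-w-\frac{2}{1+P}+\frac{1+P}{2}\le0 .
\end{align*}
Thus $1+P\le\lambda\le\min(2,\,1+\frac73P)$.

From $\lambda\le2\le2U$ we get $\eta\le w(U+\lambda/2)=xr$. Then (\ref{eta}) gives $U\ge1+xr/2$, and $\eta=w\lambda\ge1-P^2$ gives the bound on $\eta$.

Both expressions in (\ref{Ul}) increase with $\lambda$ for $\lambda\le2$, and the first does so for all $\lambda>0$. Inserting $\lambda=1+P$ gives $U'\ge r\ge1-P$ and
\[
H\le\frac{2P^2(5+2P+P^2)}{(2+P+P^2)^2}\le\frac{16P^2}{(2+P+P^2)^2}.
\]
Inserting $\lambda=1+\frac73P$ and $r\le1-P/2$ gives
\[
U'-1\le\max\{0,\,P(4-7P)/3\}\le\min\{4P/3,\,4/21\}.\qquad\square
\]

\medskip\noindent\textbf{Lemma 2.} \emph{For $s>0$ let $q=sK_0(s)/K_1(s)$, $Q=q'/s$, $V=1/Q$ and $\iota=sV'/V$. Then}
\begin{equation}
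V>s,\qquad 0<\iota\le1,\qquad \iota'\ge0,\qquad |V'-1|\le\frac1{2s}. \label{K}
\end{equation}

\noindent\emph{Proof.} The Grosswald--Ismail formula~\cite{ismail} reads
\[
q(s)=\int_0^\infty\frac{s^2}{s^2+\xi^2}\,\omega(\xi)\,d\xi,\qquad
\omega(\xi)=\frac{4}{\pi^2\xi\,[J_1^2(\xi)+Y_1^2(\xi)]},
\]
and $\omega$ increases to $2/\pi$ (Ref.~\cite{watson}, \S13.74). Differentiating under the integral shows that $Q>0$ and $Q'<0$, so $\iota>0$. Also
\[
sQ=\int_0^\infty\frac{2u^2}{(1+u^2)^2}\,\omega(su)\,du
\]
increases to 1. Hence $V>s$ and $\iota\le1$.

The Riccati equation $sq'=q^2+2q-s^2$ gives $\iota=2(V-q)$. Since $q<s$, we have $V<s+\frac12$. Put $Z=VV'/s>0$. Then $\iota'=2sQ(Z-1)$ and
\[
Z'=\frac{2V}{s}(Z-1)+\frac{2Z}{s}(\iota-1)\le\frac{2V}{s}(Z-1).
\]
If $Z<1$ at some point, $1-Z$ would grow exponentially from there and $Z$ would become negative. So $Z\ge1$ and $\iota'\ge0$. Finally $s/V\le V'\le V/s$, which gives the last bound. $\square$

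\medskip\noindent\textbf{Slope and curvature of the shells.} Set $t=p^2/2$, $x=bp$ and $s=aM$. For any source define the slope $\sigma$ and curvature $E$ by
\[
\sigma=\partial_t\ln k=B-A,\qquad B=\frac{xr}{p^2},\quad A=\frac{q}{M^2},\qquad E=\frac{\partial_t^2k}{k}=\partial_t\sigma+\sigma^2 .
\]
Here $\partial B/\partial(b^2/2)=P$ and $\partial A/\partial(a^2/2)=Q$. Label the shells by $\tau=b^2/2$, so that $a^2/2=\tau+1/(2T_0^2)$. For a shell, $s-x\ge z$, and the lemmas give
\begin{equation}
G:=V-U\ge s-x-1\ge z-1,\qquad D:=\partial_\tau\sigma=P-Q=\frac{G}{UV}>0 . \label{G}
\end{equation}
At fixed $p>0$ the shells therefore trace out a curve $E(\sigma)$.

\medskip\noindent\textbf{Lemma 3.} \emph{Along this curve, $d^2E/d\sigma^2>0$ if $z\ge6$, and $d^2E/d\sigma^2>\frac12$ if $z\ge10$.}

\medskip\noindent\emph{Proof.} From $\partial_\tau E=\partial_tD+2\sigma D$ we have
\begin{equation}
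\frac{dE}{d\sigma}=2\sigma+\partial_t\ln D,\qquad
\frac{d^2E}{d\sigma^2}=2+\frac{\partial_t\partial_\tau\ln D}{D}. \label{dE}
\end{equation}
Define
\[
\Lambda=-\partial_t\ln\frac PQ=\frac{\eta}{p^2}-\frac{\iota}{M^2},\qquad
\Lambda^*=-\partial_\tau\ln\frac PQ=\frac{\eta}{b^2}-\frac{\iota}{a^2}.
\]
Differentiating $\ln(P-Q)$ twice gives
\[
\partial_t\partial_\tau\ln D=\frac{P\,\partial_t\partial_\tau\ln P-Q\,\partial_t\partial_\tau\ln Q}{D}-\frac{PQ\,\Lambda\Lambda^*}{D^2}.
\]
Here $\partial_t\partial_\tau\ln P=-\eta'/x=-PH$ and $\partial_t\partial_\tau\ln Q=-\iota'/s\le0$. Since $(pa)^{-2}+(Mb)^{-2}\ge2/(xs)$, we also have
\[
\Lambda\Lambda^*\le\Big(\frac\eta x-\frac\iota s\Big)^2=\frac{(VU'-UV')^2}{U^2V^2}.
\]
Therefore
\begin{equation}
\frac{d^2E}{d\sigma^2}\ge2-\frac{HV^2}{G^2}-\frac{(VU'-UV')^2}{G^3}. \label{key}
\end{equation}

Put $g=1/G\le1/5$, so that $V/G=U(P+g)$. By (\ref{I1}),
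\[
\frac{HV^2}{G^2}\le\Big[\frac{4(P+g)}{2+P+P^2}\Big]^2\le(1+g)^2 .
\]
The last step follows from
\[
(1+g)(2+P+P^2)-4(P+g)=(1-P)[2-P-g(2+P)]\ge0 .
\]
Next, by (\ref{I2}), (\ref{K}) and $U<s$,
\[
|VU'-UV'|=|GU'+U(U'-1)+U(1-V')|\le\tfrac65G+2 .
\]
The right side of (\ref{key}) is thus at least $2-(1+g)^2-g(\frac65+2g)^2$. This equals $0.048$ at $g=1/5$, exceeds $0.54$ at $g=1/9$, and decreases with $g$. The case $b=0$ follows by continuity. $\square$

\medskip\noindent\textbf{Hotter sources.} Fix $p>0$ and a reference shell $b$, whose quantities carry the subscript $b$. For any source let
\[
\Phi=E-E_b-(dE/d\sigma)_b\,(\sigma-\sigma_b)
\]
be its height above the tangent to the shell curve at $b$. By Lemma 3, $\Phi\ge0$ for all shells.

\medskip\noindent\textbf{Lemma 4.} \emph{Every source with $T\ge T_0$ has $\sigma\ge\sigma_0$. If $z\ge10$ and the inequality in (\ref{cond}) holds at $p$, it also has $\Phi\ge0$.}

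\medskip\noindent\emph{Proof.} Starting from the source, raise $A$ and $B$ by equal amounts, which keeps $\sigma$ fixed. Along this path $a,b\to\infty$ with $a/b\to M/p>1$, so $a^2-b^2$ reaches $T_0^{-2}$. We mark the shell reached in this way by a tilde. By (\ref{G}), $\sigma=\tilde\sigma\ge\sigma_0$.

Along the path, $dE/dB=\partial_t\ln P-\partial_t\ln Q=-\Lambda$. By (\ref{I1}) and $\iota\le1$,
\[
\Lambda\ge\frac1{p^2}\Big[1-\frac4{(2+Bp^2)^2}\Big]-\frac1{M^2}=\Theta'(B),\qquad
\Theta(B)=\frac{B\,(m^2B-2)}{M^2(2+Bp^2)} .
\]
The function $\Theta$ is convex and vanishes at 0, so $\Theta(B)\le\max\{0,\Theta(\tilde B)\}$. Hence
\[
\Phi-\tilde\Phi=E-\tilde E\ge\Theta(\tilde B)-\Theta(B)\ge\min\{0,\Theta(\tilde B)\}.
\]
If $m^2\tilde B\ge2$, this proves $\Phi\ge0$. Otherwise $\tilde B/(2+\tilde Bp^2)\le1/M^2$, and so
\begin{equation}
\Phi\ge\tilde\Phi-(2-m^2\tilde B)/M^4 . \label{loss}
\end{equation}
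In this case $\tilde B<2/m^2<B_b$, since the left side of (\ref{cond}) is $m^2B_b$. For the shells between these two,
\[
\frac{d\sigma}{dB}=1-\frac UV\ge\frac{z-1}{s}\ge\frac{0.9\,m}{\gamma_bM}.
\]
Lemma 3 and the inequality $(\alpha+\beta)^2\ge4\alpha\beta$ then give
\[
\tilde\Phi\ge\frac{(\sigma_b-\tilde\sigma)^2}{4}
\ge\frac{0.81\,(m^2B_b-2)(2-m^2\tilde B)}{\gamma_b^2M^2m^2}
\ge\frac{2-m^2\tilde B}{M^4},
\]
where the last step uses (\ref{cond}). With (\ref{loss}), this gives $\Phi\ge0$. $\square$

\medskip\noindent\textbf{Proof of the Theorem.} (a) By Lemma 4, each $k/k_0$ is nondecreasing, and hence so is $S/k_0$. Averaging over $W_0$ and $W_1$ with weight $p\,k_0$ gives (\ref{upper}).

(b) Let $\psi=\partial_\tau\ln k_b$. Since $\partial_t\psi=D>0$, the function $\psi$ increases with $p$, and so $n(W_2;b)/n(W_1;b)$ strictly increases with $b$. At $b=0$ this ratio is at most $N(W_2)/N(W_1)$, by (a). As $b\to\infty$, $\sigma_b\to+\infty$ locally uniformly in $p>0$. The ratio of the yield in any interval to that in a lower interval therefore diverges. This proves that $b$ and $c$ exist and are unique.

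For a single source put $F=k/k_b$. Using (\ref{dE}),
\begin{equation}
D^2\,\frac{d^2F}{d\psi^2}=\partial_t^2F-(\partial_t\ln D)\,\partial_tF=F\,\Phi\ge0 . \label{convex}
\end{equation}
Each $k/k_b$ is thus a convex function of $\psi$ for $p\le p_{\max}$, and so is the superposition $S/k_b$. Its weighted mean over each of $W_1$ and $W_2$ is $c$, so it equals $c$ at an interior point of each. A convex function that equals $c$ at two points is at least $c$ outside them. This is (\ref{lower}).

(c) The spectrum $c\,k_b$ attains (\ref{lower}), and if $b=0$ it also attains (\ref{upper}). If $b>0$, match the two yields with a positive combination of $k_0$ and $k_{b'}$, where $b'>b$. As $b'\to\infty$, the contribution of $k_{b'}$ tends to zero in $W_0$ and $W_1$, to a positive limit in $W_2$, and to infinity in $W_3$. So (\ref{upper}) is approached and $N(W_3)$ is unbounded.

When all sources are shells, (\ref{G}) and Lemma 3 replace Lemma 4. They need only $z\ge6$. $\square$

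\section{Results}

We take $m=1.02$~GeV and $T_0=100$~MeV, which is close to the bulk kinetic freeze-out temperature~\cite{alicepikp}. Each published point is converted to a bin yield using the bin center and width. Statistical errors are treated as independent and propagated linearly. The shell integrals are evaluated by hand with Simpson's rule, to about 1\%.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lccccccccccc}
\hline
$M-m$ (GeV)&0&0.05&0.1&0.25&0.4&0.55&0.7&0.85&1.0&1.25&1.5\\
\hline
$b=6.0$&1&1.309&1.458&1.355&0.966&0.606&0.352&0.194&0.1033&0.0339&0.0106\\
$b=6.8$&1&1.539&1.882&2.085&1.679&1.165&0.740&0.443&0.2540&0.0941&0.0328\\
\hline
\end{tabular}
\caption{The integrand $Mk_b$, normalized at $p=0$, with $b$ in GeV$^{-1}$.}
\label{tab:shell}
\end{table}

The central 130~GeV spectrum~\cite{star130} has nine bins of width 0.1~GeV in $0.1<M-m<1.0$~GeV. Summed in threes, they give
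\[
N_A=2.269\pm0.214,\qquad N_B=1.080\pm0.110,\qquad N_C=0.785\pm0.158 .
\]
The observed yield is therefore $4.13\pm0.29$. Table~\ref{tab:shell} gives the following shell yields, relative to the interval $A$:
\[
\begin{array}{lcccc}
 & M-m<0.1 & B & B\cup C & 1.0<M-m<1.5\\
b=6.0 & 0.327 & 0.477 & 0.634 & 0.0530\\
b=6.8 & 0.253 & 0.595 & 0.827 & 0.0929
\end{array}
\]
We interpolate between the two rows by power laws, which also fixes the error propagation.

The measured ratio $N_B/N_A=0.476$ selects $b=6.0$~GeV$^{-1}$. Both sides of (\ref{cond}) decrease with $p$. Up to the end of $B$, at $p=1.385$~GeV/$c$, the left side exceeds 4.2 and the right side is at most 3.7. The yield below the acceptance is thus at least $0.327N_A=0.74\pm0.17$.

For the upper bound we take the first bin, of yield $0.851\pm0.165$, as $W_1$. The integrals of $k_0$ are differences of $M^2K_2(M/T_0)$, and the factor in (\ref{upper}) is 2.38. The yield below the acceptance is thus at most $2.0\pm0.4$.

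For the tail, $(N_B+N_C)/N_A=0.822$ selects $b\simeq6.8$~GeV$^{-1}$. For $p\le1.7$~GeV/$c$, the left side of (\ref{cond}) exceeds 3.9 and the right side is below 3.9. For $1.7\le p\le2.31$~GeV/$c$, the left side exceeds 2.9 and the right side is below 2.5. The yield in $1.0<M-m<1.5$~GeV is thus at least $0.21\pm0.05$. Adding the two lower bounds to the observed yield, with their correlations, gives
\begin{equation}
dN/dy\ \ge\ 5.1\pm0.4\,\mathrm{(stat)} . \label{result}
\end{equation}
The experimental systematic uncertainty of 10--12\%~\cite{yamamoto,star130} applies in addition. About 60\% of the yield that the exponential added to the data is therefore required by every spectrum of the form (\ref{class}).

The $K^-$ yields of Ref.~\cite{kaon} for 0--6\% and 6--11\% centrality have a weighted average of 38.5, with a 13\% systematic uncertainty. Taking this value as published, (\ref{result}) gives
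\[
N_\phi/N_{K^-}\ge0.13\pm0.01\,\mathrm{(stat)}\pm0.02\,\mathrm{(syst)},
\]
to be compared with the range 0.10--0.16 estimated in Ref.~\cite{yamamoto}.

The 0--5\% spectrum at 200~GeV~\cite{star200} starts at $p=0.4$~GeV/$c$. Its yields in 0.4--0.7 and 0.7--1.0~GeV/$c$ are $1.665\pm0.110$ and $1.651\pm0.077$. They select $b=5.5$~GeV$^{-1}$, for which
\[
\begin{array}{cccccccc}
p\ (\mathrm{GeV}/c)&0&0.2&0.4&0.55&0.7&0.85&1.0\\
k_b(p)/k_b(0)&1&1.072&1.147&1.085&0.913&0.690&0.474
\end{array}
\]
The left side of (\ref{cond}) exceeds 5.1 in this range, and the right side is below 3.7. The lower bound is 0.504 times the yield in the first interval. The upper bound is 3.13 times the yield $0.585\pm0.071$ in the first bin. Table~\ref{tab:res} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
&\textbf{130 GeV, 0--11\%}&\textbf{200 GeV, 0--5\%}\\
\hline
Unmeasured range (GeV/$c$)&$p<0.46$&$p<0.40$\\
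Lower bound&$0.74\pm0.17$&$0.84\pm0.13$\\
Published exponential&1.01&1.11\\
Upper bound&$2.0\pm0.4$&$1.83\pm0.22$\\
\hline
Range relative to published $dN/dy$&$-5\%$ to $+18\%$&$-3\%$ to $+9\%$\\
\hline
\end{tabular}
\caption{The $\phi$ yield per unit rapidity below the acceptance. Errors are statistical. The last row uses central values.}
\label{tab:res}
\end{table}

The published extrapolations lie inside the allowed ranges, but near their lower ends. A slow, cool component can hide considerably more yield below the acceptance than flow can remove from it.

Equation (\ref{convex}) also limits the dependence of the slope on the fit range. Suppose that $S$ has the logarithmic slope of $k_b$ at some momentum. Then $S/k_b$ has its minimum there, so at all higher momenta up to $p_{\max}$, $S$ falls no faster than $k_b$. For $b=6.0$~GeV$^{-1}$, this means that a local inverse slope of 415~MeV at $p=0.76$~GeV/$c$ can drop to about 230~MeV at $1.38$~GeV/$c$, and no lower. The shell attains this limit. A difference as large as the 150~MeV noted in Ref.~\cite{yamamoto} between anti-protons and the $\phi$, which were fitted in different ranges, can therefore occur within a single spectrum.

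These results have three limitations. First, they do not reduce the experimental errors, and the data give no upper bound on the high-$p_t$ tail. Second, each bound is optimal for the two intervals it uses; using all bins jointly could narrow the range, particularly from above. Third, (\ref{class}) is a model assumption. It omits viscous corrections, feed-down, sources colder than $T_0$, and the radial component of the normal to a general freeze-out surface, whose effect is examined in Ref.~\cite{go}.

\section{Conclusion}

We have replaced the choice of an extrapolating function by optimal bounds that hold for all blast-wave mixtures above a temperature floor. The extremal spectra are a shell at rest and a single expanding shell, so the bounds require no search over flow profiles. For central $Au+Au$ collisions at 130~GeV and $T_0=100$~MeV, they give $dN/dy\ge5.1\pm0.4$(stat) for the $\phi$. The low-$p_t$ extrapolation can shift the published yields by $-5\%$ to $+18\%$ at 130~GeV, and by $-3\%$ to $+9\%$ at 200~GeV. The same theorem applies to any directly emitted hadron with $m\ge10\,T_0$.

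\end{document}
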